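\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\xhat}{\widehat{x}}
\newcommand{\bxhat}{\widehat{\bx}}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Limits of Adaptive Sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a sparse vector is observed through noisy linear measurements, each designed with full knowledge of the earlier ones. Arias-Castro, Cand\`es and Davenport proved that this freedom can improve the worst-case mean-squared error by at most a logarithmic factor. We prove their theorem by completing a square and applying Jensen's inequality, with no reduction to hypothesis testing. The argument gives better constants, yields the minimax form of the theorem just as directly, and is asymptotically exact for very sparse Bernoulli signals when measurements are plentiful.
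\end{abstract}

\section{Introduction}

This paper is about how accurately a sparse vector $\bx\in\mathbb{R}^n$ can be estimated from $m$ measurements
\begin{equation}\label{model}
y_i=\langle \ba_i,\bx\rangle+z_i,\qquad \|\ba_i\|_2\le 1,\qquad i=1,\dots,m,
\end{equation}
where the $z_i$ are i.i.d.\ $\mathcal{N}(0,\sigma^2)$ and independent of $\bx$. A \emph{sensing strategy} chooses $\ba_i$ as a measurable function of $y_1,\dots,y_{i-1}$ and of a random seed that is independent of the signal and the noise. An \emph{estimator} $\bxhat$ is a measurable function of $\by=(y_1,\dots,y_m)$ and the seed.

If $\bx$ has at most $k$ nonzero entries and $m$ is large enough, random vectors $\ba_i$ drawn in advance already give a mean-squared error (MSE) per coordinate of order $(k/m)\,\sigma^2\log n$ \cite{CT}. No nonadaptive design does much better \cite{CD}. An adaptive strategy can steer its measurements toward the support, and so might be expected to gain far more. Arias-Castro, Cand\`es and Davenport \cite{ACD} showed that it cannot: in the worst case, the MSE is still at least of order $(k/m)\,\sigma^2$. Our purpose is to give a proof of this fact that takes only a few lines.

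\subsection{Main result}

\begin{thm}\label{thm:bayes}
Let $0<k<n$, $p=k/n$, $q=1-p$ and $\mu>0$. Suppose that the entries of $\bx$ are independent, equal to $\mu$ with probability $p$ and to $0$ with probability $q$. Then for every $m\ge1$, every sensing strategy and every estimator,
\begin{equation}\label{general}
\frac1n\E\|\bxhat-\bx\|_2^2\ \ge\ pq\,\mu^2\exp\Bigl(-\frac{\mu^2 m}{2qn\sigma^2}\Bigr).
\end{equation}
In particular, if $k\le n/2$ and $\mu=\frac43\sigma\sqrt{n/m}$, then
\begin{equation}\label{special}
\frac1n\E\|\bxhat-\bx\|_2^2\ >\ \frac4{27}\,\frac km\,\sigma^2\ >\ \frac17\,\frac km\,\sigma^2 .
\end{equation}
\end{thm}

Inequality \eqref{special} is the main theorem of \cite{ACD}, their Theorem~1, with the same prior, amplitude and constant. (The amplitude is written there for $\sigma=1$.) The same idea gives a minimax bound.

\begin{thm}\label{thm:minimax}
For all integers $1\le k\le n$ and $m\ge1$, every sensing strategy and every estimator,
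\[
\sup_{\|\bx\|_0\le k}\ \frac1n\E\|\bxhat-\bx\|_2^2\ \ge\ \frac{n-k+1}{en}\,\frac km\,\sigma^2,
\]
where $\|\bx\|_0$ is the number of nonzero entries of $\bx$.
\end{thm}

When $k<n/2$, the constant exceeds $1/(2e)>1/6$. This contains Theorem~2 of \cite{ACD}, where the constant is $1/33$ in general, $1/15$ for $k\ge10$, and $1/7$ for sufficiently large $k$.

\subsection{Connections with testing problems}

The proof in \cite{ACD} passes through support recovery. It thresholds the estimator, bounds the Bayes risk of each of the resulting $n$ tests by a total variation distance, and combines these distances by the Cauchy--Schwarz inequality. It then applies Pinsker's inequality in both directions, followed by convexity of the Kullback--Leibler (KL) divergence. The minimax bound needs, in addition, a truncated prior, Bennett's inequality and numerical computation.

We use none of these steps. Our proof rests on two observations.
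\begin{itemize}
\item \emph{A typical zero entry receives little sensing energy.} The total energy $\sum_{i,j}a_{ij}^2$ is at most $m$, and a fraction $q$ of the entries vanish. On average, a zero entry therefore receives at most $m/(qn)$, whatever the strategy.
\item \emph{The energy spent on zero entries is all that needs to be controlled.} Squared error can be minimized pointwise. By Jensen's inequality, the minimum is bounded below in terms of the mean log-likelihood ratio under the hypothesis that the entry is zero.
\end{itemize}
Avoiding tests also matters for the constant. The routine shortcut is to threshold as before and replace Pinsker's inequality by the Bretagnolle--Huber inequality \cite{BH,Tsy}. This gives \eqref{general} with $1/8$ in place of the prefactor $q$, hence a constant below $\frac29e^{-8/9}<0.1$ in \eqref{special}, which does not recover the theorem.

\subsection{Connections with other works}

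The ingredients have a history. Varying one coordinate at a time is the method of Assouad \cite{Ass}. The identity \eqref{kl} below is standard, and the idea of summing it over coordinates to exploit the energy constraint is taken from \cite{ACD}. Davenport and Arias-Castro \cite{DA} gave a simpler proof of the minimax bound for $k=1$, with constant $1/27$; it uses Pinsker's inequality and only divergences from the zero signal. Castro \cite{Cas} used divergences from the null, together with the Bretagnolle--Huber inequality, to obtain lower bounds for testing problems in adaptive sensing. For support estimation he also worked with supports of neighboring sizes, as we do in Section~\ref{sec:minimax}.

Two-point bounds for quadratic loss are classical \cite{LeCam}; see Merhav \cite{Mer} for recent versions with unequal weights. The use of Jensen's inequality in Lemma~\ref{lem:two} is modeled on the usual proof of the Bretagnolle--Huber inequality \cite[Lemma~2.6]{Tsy}. Our contribution is to combine these devices so that the testing problem disappears. We are not aware of an earlier proof of the theorem along these lines. The strategy in Section~\ref{sec:sharp} is a truncated form of Wald's sequential test \cite{Wald}, whose use for support recovery is analyzed in \cite{MN,CTa}.

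\subsection{Content}

Section~\ref{sec:main} proves both theorems from first principles. Section~\ref{sec:sharp}, which is not needed for those proofs, shows that \eqref{general} is asymptotically attained. Section~\ref{sec:discussion} contains closing remarks.

\section{Lower Bounds for Adaptive Strategies}\label{sec:main}

By rescaling, we take $\sigma=1$ from now on. Both theorems will follow from bounds on the average risk under a prior. Such bounds can be proved for each value of the seed and then averaged, so we fix the seed.

Each $\ba_i$ is now a fixed function of $y_1,\dots,y_{i-1}$. When the signal is $\bx$, the data have the positive density $f_\bx(\by)=\prod_i\varphi(y_i-\langle\ba_i,\bx\rangle)$, where $\varphi$ is the standard normal density. Let $\be_j$ be the $j$th standard basis vector. For fixed $\bx$, $j$ and $t$, and for $\by\sim f_\bx$,
\begin{equation}\label{kl}
\E\log\frac{f_{\bx+t\be_j}(\by)}{f_\bx(\by)}
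=\E\sum_{i=1}^m\Bigl(t\,a_{ij}z_i-\frac{t^2}{2}a_{ij}^2\Bigr)
=-\frac{t^2}{2}\,\E\sum_{i=1}^m a_{ij}^2,
\end{equation}
because $a_{ij}$ is bounded and independent of $z_i$. We need only one other fact.

\begin{lem}\label{lem:two}
Let $L$ and $L'$ be positive random variables with mean $1$ and integrable logarithms, and let $p,q>0$ with $p+q=1$. For any real random variable $W$ and real numbers $u,u'$,
\[
\E\bigl[pL\,(W-u)^2+qL'\,(W-u')^2\bigr]\ \ge\ pq\,(u-u')^2\exp\bigl(\E\log L+\E\log L'\bigr).
\]
\end{lem}

\begin{proof}
Put $M=pL+qL'$. Completing the square in $W$ shows that the quantity in brackets is at least $pq\,(u-u')^2LL'/M$. By Jensen's inequality, $\E[LL'/M]\ge\exp(\E\log L+\E\log L'-\E\log M)$ and $\E\log M\le\log\E M=0$.
\end{proof}

\subsection{The Bernoulli prior}

\begin{proof}[Proof of Theorem~\ref{thm:bayes}]
Let $J$ be uniform on $\{1,\dots,n\}$ and independent of everything else. Write $\E_0=\E[\,\cdot\mid x_J=0]$ and $L=f_{\bx+\mu\be_J}(\by)/f_\bx(\by)$. Since the entries of $\bx$ are i.i.d., the law of $(J,\bx)$ given $x_J=\mu$ is the law of $(J,\bx+\mu\be_J)$ given $x_J=0$. Hence $\E[g(J,\by)\mid x_J=\mu]=\E_0[L\,g(J,\by)]$ for every $g\ge0$, and in particular $\E_0L=1$. Lemma~\ref{lem:two} with $L'=1$, followed by \eqref{kl}, gives
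\[
\frac1n\E\|\bxhat-\bx\|_2^2
=\E_0\bigl[pL\,(\xhat_J-\mu)^2+q\,\xhat_J^{\,2}\bigr]
\ \ge\ pq\,\mu^2\exp\Bigl(-\frac{\mu^2}{2}\,\E_0\sum_i a_{iJ}^2\Bigr).
\]
The event $x_J=0$ has probability $q$, and unconditionally $J$ is independent of the $\ba_i$. Therefore
\[
q\,\E_0\sum_i a_{iJ}^2\ \le\ \E\sum_i a_{iJ}^2=\frac1n\,\E\sum_i\|\ba_i\|_2^2\ \le\ \frac mn ,
\]
which proves \eqref{general}. For $q\ge\frac12$ and $\mu^2=\frac{16n}{9m}$, the right side of \eqref{general} is at least $\frac89e^{-16/9}\,k/m$. Since $16/9<1.78<\log 6$, this exceeds $\frac89\cdot\frac16\,k/m=\frac4{27}\,k/m$.
\end{proof}

\subsection{The signed prior and the minimax bound}\label{sec:minimax}

A Bernoulli vector may have more than $k$ nonzero entries. For the minimax bound we fix the size of the support and ask the estimator for a sign.

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
Let $N=n-k+1$ and $\mu^2=N/m$. Draw $\bx$ uniformly from the vectors with exactly $k$ nonzero entries, each equal to $\pm\mu$. Draw $J$ uniformly from the support of $\bx$, independently of the noise, and let $\bv=\bx-x_J\be_J$. All possible pairs $(\bx,J)$ are equally likely. So, given $\bv$, the index $J$ is uniform on the $N$ zeros of $\bv$, and $x_J=\pm\mu$ has an independent fair sign.

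Let $\E_0$ refer to the experiment in which $(\bv,J)$ has this same law but the measurements are taken on $\bv$. In that experiment $J$ is independent of $\by$ given $\bv$, so $\E_0\sum_i a_{iJ}^2\le m/N$. Put $L_\pm=f_{\bv\pm\mu\be_J}(\by)/f_\bv(\by)$, so that $\E_0L_\pm=1$. Discarding the error off the support, and then using Lemma~\ref{lem:two} with weights $\frac12,\frac12$ and \eqref{kl}, we get
\begin{align*}
\frac1k\E\|\bxhat-\bx\|_2^2\ \ge\ \E(\xhat_J-x_J)^2
&=\E_0\Bigl[\tfrac12L_+(\xhat_J-\mu)^2+\tfrac12L_-(\xhat_J+\mu)^2\Bigr]\\
&\ge\ \mu^2e^{-\mu^2m/N}=\frac{N}{em}.
\end{align*}
Multiply by $k/n$. The worst-case risk is at least this average risk.
\end{proof}

\section{A Matching Adaptive Strategy}\label{sec:sharp}

The proof of Theorem~\ref{thm:bayes} loses nothing to first order when the signal is very sparse and measurements are plentiful.

\begin{prp}\label{prp:sharp}
Fix $c>0$, and consider the prior of Theorem~\ref{thm:bayes} with $\sigma=1$, $k\ge1$ and $\mu^2=cn/m$. As $k/n\to0$ and $m/n\to\infty$, the infimum of $\frac1n\E\|\bxhat-\bx\|_2^2$ over all strategies and estimators is $(1+o(1))\,c\,e^{-c/2}\,k/m$.
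\end{prp}

\begin{proof}
The lower bound is \eqref{general}. For the upper bound, note that $\mu\to0$, fix $b\in(0,c/2)$, and let $T=\lceil16\mu^{-2}\log(1/p)\rceil$. We first ignore the budget. For $j=1,\dots,n$ in turn, measure repeatedly with $\be_j$. Convert the $t$th outcome $y$ into $X_t=\mu y-\mu^2/2$, and set $\Lambda_t=X_1+\dots+X_t$. Stop at the first time $\tau_j$ at which $\Lambda_t\le-b$ or $t=T$. Estimate $x_j$ by $0$ if $\Lambda_{\tau_j}\le-b$, and by $\mu$ otherwise. The pairs $(x_j,\tau_j)$ are i.i.d.

\emph{Errors.} Given $x_j=\mu$, the process $e^{-\Lambda_t}$ is a martingale with mean $1$, so the error probability is at most $e^{-b}$. Given $x_j=0$, an error requires $\Lambda_T>-b$. By Markov's inequality for $e^{\Lambda_T/2}$, this has probability at most $e^{b/2-T\mu^2/8}\le e^{b/2}p^2$.

\emph{Cost.} Let $\E_0$ now denote expectation given $x_j=0$, and put $s=\frac12\mu^2\E_0\tau_j$. We have $\Lambda_{\tau_j-1}>-b$ and $\E_0X_1^4=O(\mu^4)$. Wald's identity, applied to $X_t$ and to $X_t^4$, gives
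\[
s=-\E_0\Lambda_{\tau_j}\le b+\E_0|X_{\tau_j}|\le b+\Bigl(\E_0\sum_{t\le\tau_j}X_t^4\Bigr)^{1/4}=b+O\bigl((\mu^2s)^{1/4}\bigr).
\]
Thus $s\le b+o(1)$. Since $p\mu^2T\to0$, it follows that
\[
\E\sum_j\tau_j\le n\,(2s/\mu^2+pT)\le(2b/c+o(1))\,m .
\]
Also $T=o(m)$, because $p\ge1/n$, and so $\sum_j\operatorname{Var}\tau_j\le T\,\E\sum_j\tau_j=o(m^2)$. As $2b/c<1$, Chebyshev's inequality shows that the events $F_j=\{\sum_{l\ne j}\tau_l>m-T\}$ have a common probability $\delta=o(1)$.

Now enforce the budget by halting after $m$ measurements and estimating every unfinished entry by $0$. Entry $j$ can be unfinished only on $F_j$, which is independent of $x_j$. Hence
\[
\E(\xhat_j-x_j)^2\le\mu^2\bigl[p\,(e^{-b}+\delta)+e^{b/2}p^2\bigr]=(c\,e^{-b}+o(1))\,\frac km .
\]
Finally, let $b$ increase to $c/2$.
\end{proof}

\section{Discussion}\label{sec:discussion}

However well a strategy locates the support, it has little energy to spend on a typical zero entry. Lemma~\ref{lem:two} turns this fact directly into a bound on the MSE. In the regime of Proposition~\ref{prp:sharp} the bound is exact, and the least favorable choice of $c$ is $c=2$, which gives the constant $2/e$. We have not determined the exact Bayes risk when $m<n$, nor the best constant in Theorem~\ref{thm:minimax}.

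Support recovery, the starting point in \cite{ACD}, appears here as a consequence. Let $S$ be the support of the Bernoulli signal and $\widehat S$ any estimate of it. Applying \eqref{general} to $\bxhat=\mu\mathbf{1}_{\widehat S}$ gives
\[
\E|\widehat S\,\Delta\,S|\ \ge\ kq\,\exp\Bigl(-\frac{\mu^2m}{2qn}\Bigr).
\]
This does not subsume the bound $k(1-\frac\mu2\sqrt{m/n})$ in Theorem~3 of \cite{ACD}, which is better for very small $\mu$. It does, however, remain positive at every amplitude.

\end{document}
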